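\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Spectral walls for excited kinks]{Spectral walls and the slow motion of excited kinks in self-dual impurity models}
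\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Self-dual impurity models are scalar wave equations in $1+1$ dimensions whose static kinks form a one-parameter family of equal energy. The frequencies of the internal modes vary along this family and may reach the continuous spectrum. Adam, Ole\'s, Roma\'nczukiewicz and Wereszczy\'nski \cite{AORW1} observed numerically that such a point acts as a barrier for an excited kink, and called it a \emph{spectral wall}.

We prove this phenomenon. For velocities and amplitudes of order $\ve$ and times of order $1/\ve$, we derive a law of motion that holds on both sides of the wall, for a general superpotential, any number of modes, and data in the energy space. Each mode conserves its action and exerts a force until it reaches the threshold. It is then radiated, and it is not recaptured if the eigenvalue reappears. In the $\phi^4$ model the kink is reflected, halted at the wall, or transmitted with an explicit velocity. For a kink coming from far away, the critical ratio of amplitude to velocity is $2/\sqrt{6\sqrt3-9}\approx1.695$. The value found numerically was $1.70$.
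\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Setting of the problem}
Given a smooth real function $W=W(x,s)$, consider the wave equation
\begin{equation}\label{eq}
\partial_t^2\phi-\partial_x^2\phi+F(x,\phi)=0,\qquad F:=W\partial_sW-\partial_xW,\qquad (t,x)\in\R\times\R,
\end{equation}
for a real field $\phi$. Its energy is a sum of squares,
\begin{equation}\label{energy}
E=\frac12\int (\partial_t\phi)^2+\big(\partial_x\phi+W(x,\phi)\big)^2\,dx .
\end{equation}
Equations of this form are called self-dual, or BPS, impurity models \cite{ARW,AOQRW}. The basic example is the $\phi^4$ model with a localized impurity $\sigma$,
\begin{equation}\label{phi4}
W=1-s^2+\sigma(x),\qquad \partial_t^2\phi-\partial_x^2\phi=2\phi(1-\phi^2+\sigma)+\sigma'.
\end{equation}
The impurity exerts no static force on a kink, but it changes the spectrum of small oscillations around it. These models therefore isolate the effect of internal modes on soliton collisions.

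For $\sigma=\sqrt2\,\alpha\sech^2x$ with $\alpha=3$, the shape mode of the kink merges with the continuous spectrum at distance $1.68$ from the impurity. The simulations of \cite{AORW1} show that an excited kink either passes this point or bounces back, and that the two outcomes are separated by the empirical law
\begin{equation}\label{empirical}
\text{amplitude of the mode}\approx1.70\times\text{velocity}.
\end{equation}
At the critical amplitude the kink remains at the wall for a very long time. The effect has since been reported for kink--antikink collisions \cite{AORW2,AORW3} and for vortices \cite{KRW}. The collective coordinate model used to describe it is singular at the wall, because the mode ceases to be normalizable \cite{AORW1,EHRW}. To our knowledge, no proof of the phenomenon has been given, nor a law of motion valid across the wall. We provide both.

\subsection{Kinks and the Cauchy problem}
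We work under the following assumption.

\medskip\noindent
{\bf Hypotheses on the model.} There are smooth functions $W_\pm(s)$, numbers $\phi_\pm$, and $m>0$, such that $W_\pm(\phi_\pm)=0$ and $W_\pm'(\phi_\pm)=\pm m$. As $x\to\pm\infty$, the difference $W-W_\pm$ and all its derivatives decay faster than any power of $x$, locally uniformly in $s$.

\medskip
This covers \eqref{phi4} for any Schwartz function $\sigma$, with $\phi_\pm=\mp1$ and $m=2$. The case $\phi_+=\phi_-$, which occurs in kink--antikink models, is allowed. A \emph{kink} is a solution of
\begin{equation}\label{bps}
\Phi'+W(x,\Phi)=0,\qquad \Phi(\pm\infty)=\phi_\pm .
\end{equation}
Since $\phi_+$ attracts forward in $x$ and $\phi_-$ attracts backward, the values $\Phi(0)$ of all kinks form an open set. We fix a connected component and parametrize it diffeomorphically by $a$ in an open interval $\cM$. The kinks $\Phi_a$ are smooth in $(x,a)$ and tend to $\phi_\pm$ rapidly, with all derivatives, locally uniformly in $a$. Set
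\[
\Lambda_a:=\partial_a\Phi_a,\qquad M(a):=\|\Lambda_a\|^2 .
\]
Here and below, $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\R)$. By the usual contraction argument, \eqref{eq} is locally well-posed in $(\Phi_a+H^1)\times L^2$. The energy is conserved, and a solution continues as long as it is bounded in this space.

\subsection{Internal modes}
The linearized operator is
\[
H_a=-\partial_x^2+\partial_sF(x,\Phi_a).
\]
It is nonnegative, its kernel is spanned by $\Lambda_a$, and its essential spectrum is $[m^2,\infty)$. Its other eigenvalues are simple. We write them as $\omega_j(a)^2$, with
\[
0<\omega_1(a)<\dots<\omega_{n(a)}(a)<m,
\]
and we denote by $Y_j=Y_j(a)$ real eigenfunctions of norm one. For $j>n(a)$ we put $\omega_j(a)=m$. Then each $\omega_j$ is continuous on $\cM$, and $\omega_j$, $Y_j$ are smooth on the open set where $j\le n(a)$.

\begin{definition}
The exceptional set $\cR\subset\cM$ consists of the points $a$ at which either $H_a\theta=m^2\theta$ has a nonzero bounded solution (a threshold resonance), or $\omega_i+\omega_j=\omega_k$ for some $i,j,k\le n(a)$.
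\end{definition}

The set $\cR$ is closed and $n$ is locally constant outside it; see Section \ref{sec:fact}. In particular, $\cR$ contains every spectral wall.

\subsection{Main results}
Let $\ve>0$ be small and let $\tau=\ve t$ be the slow time.

\medskip\noindent
{\bf Hypotheses on the data.} For some $a_0\in\cM\setminus\cR$,
\begin{equation}\label{data}
(\phi,\partial_t\phi)|_{t=0}=(\Phi_{a_0}+\ve w_0^\ve,\ \ve v_0^\ve),\qquad (w_0^\ve,v_0^\ve)\to(w_0,v_0)\ \text{ in }H^1\times L^2 .
\end{equation}
Thus the kinetic energy of the kink, the energy of the modes and the energy of the radiation may all be of the same order $\ve^2$. The initial velocity and actions are, at $a=a_0$,
\begin{equation}\label{nuI}
\nu:=\frac{\ip{v_0}{\Lambda_{a_0}}}{M(a_0)},\qquad I_j:=\frac{\ip{v_0}{Y_j}^2+\omega_j^2\ip{w_0}{Y_j}^2}{2\omega_j},
\end{equation}
with $I_j:=0$ for $j>n(a_0)$.

\medskip
The \emph{effective trajectory} is the $C^1$ solution of
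\begin{equation}\label{eff}
M(a)a''+\frac12M'(a)a'^2=-\sum_jI_j(\tau)\,\omega_j'(a),\qquad a(0)=a_0,\quad a'(0)=\nu,
\end{equation}
where
\[
I_j(\tau):=I_j\,\mathbf 1_{\tau<\tau_j},\qquad \tau_j:=\inf\{\tau\ge0:\ \omega_j(a(\tau))=m\}.
\]
Between the times $\tau_j$ this is a smooth Hamiltonian equation. At time $\tau_j$ the $j$th term is dropped for good, and the motion continues with the same position and velocity.

\medskip\noindent
{\bf Hypotheses on the trajectory.} We call the effective trajectory \emph{admissible} on $[0,T]$ if it stays in $\cM$ and if, at every $\tau\in[0,T]$ with $a(\tau)\in\cR$:
\begin{enumerate}
\item[(A1)] $a(\tau)$ is an isolated point of $\cR$, and $a'(\tau)\ne0$;
\item[(A2)] if $\tau=\tau_j$ for some $j$ with $I_j>0$, then $n(a(\tau+s))=n(a(\tau))$ for small $s>0$.
\end{enumerate}
Condition (A2) says that an excited mode which reaches the threshold really disappears, for however short a time.

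\begin{theorem}\label{MT}
Assume that the effective trajectory is admissible on $[0,T]$. For $\ve$ small, the solution of \eqref{eq}, \eqref{data} exists for $0\le t\le T/\ve$, and the following hold.
\begin{enumerate}
\item \emph{Persistence of the kink.} There is $a_\ve\in C^1([0,T])$ such that
\begin{equation}\label{decomp}
\phi=\Phi_{a_\ve(\ve t)}+\ve w,\qquad \partial_t\phi=\ve v,\qquad \ip w{\Lambda_{a_\ve}}=0,\qquad \|w\|_{H^1}+\|v\|\le C .
\end{equation}
\item \emph{Effective motion.} As $\ve\to0$, $a_\ve\to a$ in $C^1([0,T])$.
\item \emph{Conservation and loss of the actions.} The action of the $j$th mode,
\begin{equation}\label{action}
J_j^\ve:=\frac{\ip v{Y_j}^2+\omega_j^2\ip w{Y_j}^2}{2\omega_j}\quad\text{(evaluated at $a_\ve$)},
\end{equation}
converges to $I_j(\tau)$ locally uniformly on $\{\tau\in[0,T]:\ j\le n(a(\tau))\}$. In particular, a mode that emerges from the continuous spectrum is not excited, even if it was excited before it disappeared.
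\end{enumerate}
\end{theorem}

For the model \eqref{phi4} with $\sigma\ge0$, no hypothesis on the trajectory is needed. As in \cite{AORW1}, we take $a\in\cM=\R$ to be the zero of $\Phi_a$. We show in Lemma \ref{lem:phi4} that there is at most one mode, whose frequency we call $\omega$. We also show that $\omega(a)\to\sqrt3$ and $M(a)\to\frac43$ as $|a|\to\infty$. Let $\cB=\{a:\omega(a)<2\}$ be the set where the mode exists.

\begin{theorem}\label{MT2}
Consider \eqref{phi4} with a Schwartz function $\sigma\ge0$, and suppose that $\R\setminus\cB$ contains an open interval. This holds if $\sigma\ge1$ on an interval of length greater than $2$, and in particular for $\sigma=\sqrt2\,\alpha\sech^2x$ with $\alpha\ge2$. Let
\[
a_*:=\min(\R\setminus\cB),\qquad a^*:=\max(\R\setminus\cB).
\]
Take data \eqref{data} with $a_0<a_*$ and $\nu>0$, and put $I=I_1$ and $\cE=\frac12M(a_0)\nu^2+I\omega(a_0)$. Then \eqref{decomp} holds on any $[0,T]$ for $\ve$ small, and there are three regimes.
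\begin{enumerate}
\item \emph{Reflection.} If $\cE<2I$, then $a_\ve\to a$ in $C^1_{\rm loc}([0,\infty))$ and $\sup_\tau a(\tau)=a_1<a_*$. Here $a_1$ is the first point to the right of $a_0$ where $I\omega=\cE$. The kink turns back at $a_1$ if $\omega'(a_1)\ne0$.
\item \emph{Arrest at the wall.} If $\cE=2I$, then $a_\ve\to a$ in $C^1_{\rm loc}([0,\infty))$, $a(\tau)<a_*$ for all $\tau$, and $a(\tau)\to a_*$ as $\tau\to\infty$.
\item \emph{Transmission.} If $\cE>2I$, there is $c>0$ such that, for every $T$, one has $a_\ve'\ge c$ on $[0,T]$ for $\ve$ small. If $b>a^*$ and $\tau_\ve$ is the first time at which $a_\ve=b$, then
\begin{equation}\label{exit}
\frac12M(b)\,a_\ve'(\tau_\ve)^2\to\cE-2I,\qquad J_1^\ve(\tau_\ve)\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

To compare with \eqref{empirical}, take $(w_0,v_0)=(AY_1,\nu\Lambda_{a_0})$ with $A\ge0$, so that $I=\frac12\omega(a_0)A^2$. The critical case $\cE=2I$ is $A=A_c$, where
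\begin{equation}\label{Ac}
\frac{A_c}{\nu}=\sqrt{\frac{M(a_0)}{\omega(a_0)(2-\omega(a_0))}}\ \longrightarrow\ \frac2{\sqrt{6\sqrt3-9}}=1.69497\ldots\qquad(a_0\to-\infty).
\end{equation}
The limit does not depend on the impurity. At velocity $0.05$ it gives the critical amplitude $0.08475$, and the simulation in \cite{AORW1} gives $0.0847$. For $A<A_c$, the velocity in \eqref{exit} tends to $\nu\sqrt{1-A^2/A_c^2}$ as $a_0\to-\infty$ and $b\to+\infty$. In regime (2), a diagonal argument shows that the kink stays within $o(1)$ of the wall for a time much longer than $1/\ve$. This is the stationary state seen numerically.

The effective law is irreversible, although \eqref{eq} is not. At time $\tau_j$ the effective energy $\frac12Ma'^2+\sum I_j(\tau)\omega_j$ drops by $mI_j$, which goes into radiation. The convergence in \eqref{data} is what selects the direction of time. If one reverses a solution of regime (3) at a moment when the mode is absent, one obtains bounded data $(w_0^\ve,v_0^\ve)$ whose radiation is captured by the emerging mode.

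\subsection{Earlier work and scope}
When no mode is excited, \eqref{eff} is Manton's geodesic approximation \cite{Manton}. That approximation has been justified for vortices and data close to the moduli space, see \cite{Stuart,GJ}. The potential $\sum I_j\omega_j$ is classical in finite-dimensional mechanics with strong constraints \cite{RU,Takens,Bornemann}. For two vortices it was derived from a collective coordinate model in \cite{AMMW}. The rigorous theory of kinks with an internal mode has focused on asymptotic stability in homogeneous media, where the frequency is fixed; see \cite{KMM,CLY}.

For \emph{linear} equations, the loss of a bound state that dives into the continuum was proved by Pickl and D\"urr \cite{PD} for Dirac operators with a threshold eigenvalue, and by Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} for a two-channel model. Our situation differs in three ways. The mode leaves through a threshold resonance, the path $a_\ve$ is an unknown driven by the mode itself, and the quadratic terms are not small on the time scale $1/\ve$.

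We do not treat unequal masses at $\pm\infty$, and we obtain no rate of convergence past a wall. Theorem \ref{MT} also excludes an excited mode that touches the threshold and returns at once. In that case the computations of \cite{SP} for linear equations suggest that part of the action survives.

\subsection*{Idea of proof}
The rescaled velocity $v$ and the rescaled defect $r=(\partial_x\phi+W)/\ve$ solve a skew-adjoint first order system. The Darboux factorization of $H_a$ turns it into one half-wave equation $i\partial_tZ=B_aZ+\ve f$ with no zero mode. Factorizations of this kind are a standard tool near self-dual solitons, see \cite{GKT,KMMV}. Outside $\cR$, Kato smoothing shows that the radiation spends little time near the kink, and averaging gives the conservation of the actions together with the force in \eqref{eff}.

The main difficulty is that an emerging mode could capture slow radiation, in particular the radiation left by the same mode earlier on. We look at distances of order $\ve^{-1/2}$. At this scale the weak limit of $Z$ solves a free Schr\"odinger equation with a Dirichlet condition at the origin and zero data, so it vanishes. A positive commutator then shows that $Z$ is purely outgoing, in the sense of Enss \cite{Enss}. By the same argument, the emerging mode evolved backward in time is purely incoming. The two are therefore orthogonal in the limit.

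\subsection*{Organization of this paper}
Section \ref{sec:prel} derives the half-wave equation and two decay estimates. Section \ref{sec:adiab} treats the motion outside $\cR$, and Section \ref{sec:cross} the passage through $\cR$. The two theorems are proved in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:prel}

Throughout, $K\subset\cM$ is a compact interval with $a_0$ in its interior. Constants may depend on $K$ and $T$, but not on $\ve$.

\subsection{Factorization}\label{sec:fact}
Let $V_a=\partial_sW(x,\Phi_a)$ and $D_a=\partial_x+V_a$. By \eqref{bps},
\[
H_a=D_a^*D_a,\qquad D_a\Lambda_a=0,\qquad L_a:=D_aD_a^*=-\partial_x^2+m^2+q_a,
\]
where $q_a=V_a^2+V_a'-m^2$ is a Schwartz function. Since $V_a\to\pm m$ at $\pm\infty$, the operator $D_a^*$ has trivial kernel in $L^2$. Hence $L_a\ge c>0$ for $a\in K$. Define
\[
\Omega=\sqrt{m^2-\partial_x^2},\qquad B_a=\sqrt{L_a},\qquad T_a=B_a^{-1}D_a .
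\]
These operators are real. We have $T_aT_a^*=1$, and $T_a^*T_a$ is the orthogonal projection onto $\Lambda_a^\perp$. The eigenfunctions of $L_a$ are $X_j:=T_aY_j=D_aY_j/\omega_j$. We write $P_d(a)$ for the projection onto their span, and $P_c=1-P_d$. Also,
\begin{equation}\label{coer}
\|w\|_{H^1}\lesssim\|D_aw\|\quad(w\perp\Lambda_a),\qquad 2\omega_j\omega_j'=\ip{(\partial_aH_a)Y_j}{Y_j}.
\end{equation}
The map $D_a$ is a bijection between the bounded solutions of $H_a\theta=m^2\theta$ and those of $L_a\theta=m^2\theta$. Thus threshold resonances can be read off from $L_a$.

We use the following facts from \cite{DT}. For $\Im k\ge0$, the equation $-f''+q_af=k^2f$ has Jost solutions $f_\pm=e^{\pm ikx}\mu_\pm(x,k)$. Here $\mu_\pm\to1$ as $x\to\pm\infty$, uniformly in $k$, and
\begin{equation}\label{jost}
|\mu_\pm(x,k)|\lesssim1+\max(0,\mp x).
\end{equation}
Their Wronskian $\mathcal W(k)$ is continuous in $(k,a)$, and $|\mathcal W(k)|\sim2|k|$ for large $k$. It vanishes exactly at the finitely many points $k=i(m^2-\omega_j^2)^{1/2}$, $j\le n(a)$, and at $k=0$ if there is a threshold resonance. So an eigenvalue can reach $m^2$ only at a threshold resonance. It follows that $\cR$ is closed and that $n$ is locally constant on $\cM\setminus\cR$.

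We call an operator \emph{localized} if it is bounded from $\jx^NL^2$ to $\jx^{-N}L^2$ for every $N$.

\begin{lemma}\label{lem:ops}
Uniformly for $a\in K$, the operators $B_a-\Omega$, $\partial_aB_a$ and $\partial_aT_a$ are localized. The operators $B_a^{-1}$, $T_a$ and $T_a^*$ are bounded on every space $\jx^NL^2$, $N\in\R$, and $\|\mathbf 1_{|x|\ge2R}T_a\mathbf 1_{|x|\le R}\|\lesssim R^{-1}$ for $R\ge1$.
\end{lemma}

\begin{proof}
Put $G_\lambda=(L_a+\lambda^2)^{-1}$ and $G_\lambda^0=(\Omega^2+\lambda^2)^{-1}$. Since $L_a\ge c$, conjugation by a slowly varying weight shows that both have norm $O(\langle\lambda\rangle^{-2})$ on $\jx^NL^2$. Similarly, $G^0_\lambda\partial_x$ has norm $O(\langle\lambda\rangle^{-1})$. The formulas
\[
B_a-\Omega=\frac2\pi\int_0^\infty\lambda^2G_\lambda q_aG_\lambda^0\,d\lambda,\qquad B_a^{-1}-\Omega^{-1}=-\frac2\pi\int_0^\infty G_\lambda q_aG_\lambda^0\,d\lambda
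\]
show that $B_a-\Omega$, $B_a^{-1}-\Omega^{-1}$ and $(B_a^{-1}-\Omega^{-1})D_a$ are localized, together with their derivatives in $a$. Hence $T_a-\Omega^{-1}\partial_x-\Omega^{-1}V_a$ is localized. Finally, $\Omega^{-1}$ and $\Omega^{-1}\partial_x$ are bounded convolution operators whose kernels decay exponentially away from the origin, and $\partial_aV_a$ decays rapidly.
\end{proof}

\subsection{Modulation}\label{sec:mod}
As long as $\phi$ is close in $H^1$ to $\{\Phi_a:a\in K\}$, the implicit function theorem gives a $C^1$ function $a=a_\ve(\tau)$ satisfying the three identities in \eqref{decomp}. We regard $w$ and $v$ as functions of $\tau$, and we often drop the index $\ve$. Let
\[
r:=\ve^{-1}\big(\partial_x\phi+W(x,\phi)\big),\qquad\text{so that}\quad \|r-D_aw\|\lesssim\ve\|w\|_{H^1}^2 .
\]
By \eqref{energy}, the quantity $\|v\|^2+\|r\|^2$ is conserved. It is bounded independently of $\ve$ and $K$. By \eqref{coer}, $\|w\|_{H^1}\lesssim1+\ve\|w\|_{H^1}^2$. A continuity argument gives the bound in \eqref{decomp}, and the existence of the solution, for as long as $a_\ve\in K$.

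With $F_2:=\partial_s^2F(x,\Phi_a)$, so that $\partial_aH_a=F_2\Lambda_a$, equation \eqref{eq} reads
\begin{equation}\label{wv}
\ve\partial_\tau w=v-a'\Lambda_a,\qquad \ve\partial_\tau v=-H_aw-\frac\ve2F_2w^2+O_{L^2}(\ve^2).
\end{equation}
Let $p:=\ip v{\Lambda_a}$. Differentiating $\ip w{\Lambda_a}=0$ and the definition of $p$, we get
\begin{equation}\label{ap}
p=a'\big(M-\ve\ip w{\partial_a\Lambda_a}\big),\qquad p'=a'\ip v{\partial_a\Lambda_a}-\frac12\ip{(\partial_aH_a)w}w+O(\ve).
\end{equation}
Therefore
\begin{equation}\label{speed}
a'=p/M+O(\ve),\qquad |a'|\le2\|v\|M^{-1/2},\qquad |p'|\lesssim1 .
\end{equation}
At $\tau=0$ we have $a_\ve=a_0+O(\ve)$ and $a_\ve'\to\nu$. Moreover $w(0)$ converges in $H^1$ to the projection of $w_0$ onto $\Lambda_{a_0}^\perp$, so $J_j^\ve(0)\to I_j$.

In the rest of this section and in the next two, we assume that $a_\ve([0,T])\subset K$ along a sequence $\ve\to0$. By \eqref{speed}, we may pass to a subsequence such that
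\begin{equation}\label{limit}
a_\ve\to\bar a\quad\text{in }C^1([0,T]).
\end{equation}

\subsection{A half-wave equation}
Let $g:=\ve^{-1}\big(\partial_sW(x,\phi)-V_a\big)$, so that $|g|\lesssim|w|$ pointwise. The definition of $r$ and equation \eqref{eq} give the exact system
\[
\ve\partial_\tau r=D_av+\ve gv,\qquad \ve\partial_\tau v=-D_a^*r-\ve gr .
\]
Since $T_aD_a^*=B_a$ and $B_aT_a=D_a$, the function $Z:=T_av-ir$ satisfies
\begin{equation}\label{Z}
i\ve\partial_\tau Z=B_aZ+\ve f,\qquad \|Z\|+\|f\|\lesssim1,
\end{equation}
where $f=gv-iT_a(gr)+ia'(\partial_aT_a)v$. Note that $Z(0)$ converges in $L^2$ as $\ve\to0$.

\begin{lemma}[Decay far from the kink]\label{lem:ext}
For every $\delta>0$,
\begin{equation}\label{fext}
\int_0^T\|f\|_{L^2(|x|\ge\delta/\sqrt\ve)}\,d\tau\to0\qquad\text{as }\ve\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ops},
\[
\|f\|_{L^2(|x|\ge2R)}\lesssim\|w\|_{L^\infty(|x|\ge R)}+R^{-1}.
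\]
Let $\zeta_R(x)=\zeta_1(x/R)$ be a smooth cutoff, equal to $0$ for $|x|\le R/2$ and to $1$ for $|x|\ge R$. By \eqref{wv}, in the time $t$ the pair $(\zeta_Rw,\zeta_Rv)$ solves the free Klein--Gordon system with a source of size $O(R^{-1}+\ve)$ in $H^1\times L^2$. On a $t$-interval of length $\ell\ge1$, the function $\zeta_Rw$ is therefore within $O(\ell/R+\ell\ve)$, in $H^1$, of a free wave $w_f$ of bounded energy.

The Strichartz estimate \cite{Str} gives $\|w_f\|_{L^6(\R^2)}\lesssim1$. Also $\|w_f\|_{L^\infty_x}\lesssim\|w_f\|_{L^6_x}^{3/4}\|\partial_xw_f\|^{1/4}$. By H\"older's inequality, the mean of $\|w_f\|_{L^\infty_x}$ over the interval is $O(\ell^{-1/8})$. Summing over intervals,
\[
\int_0^T\|w\|_{L^\infty(|x|\ge R)}\,d\tau\lesssim\ell^{-1/8}+\ell/R+\ell\ve .
\]
Take $R=\delta/(2\sqrt\ve)$, let $\ve\to0$, and then let $\ell\to\infty$.
\end{proof}

\subsection{Local decay}
We call $\varrho$ a \emph{weight} if $\|\varrho\|_{L^\infty}+\|\jx^{1/2}\varrho\|\le10$. Examples are $\varrho_0=\jx^{-2}$, and $R^{-1}\mathbf 1_{|x|\le R}$ for any $R\ge1$.

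\begin{lemma}\label{lem:loc}
Let $\cI\subset[0,T]$ be a compact interval on which $\bar a\notin\cR$, and let $Z_c=P_c(a_\ve)Z$. For $\ve$ small and every weight $\varrho$,
\begin{equation}\label{loc}
\int_\cI\|\varrho Z_c\|^2\,d\tau\le C_\cI\,\ve .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix $b\in K\setminus\cR$. We claim that for all weights $\varrho_1,\varrho_2$,
\begin{equation}\label{lap}
\sup_{z\notin\R}\|\varrho_1(B_b-z)^{-1}P_c(b)\varrho_2\|\le C_b .
\end{equation}
This is clear if $\Re z\le m/2$, or if $z$ is near one of the eigenvalues $\omega_j$, because the spectrum of $B_b$ on the range of $P_c$ is $[m,\infty)$. Otherwise we write
\[
(B_b-z)^{-1}=2z(L_b-z^2)^{-1}+(B_b+z)^{-1},\qquad z^2=m^2+k^2,\quad\Im k>0 .
\]
The operators $(B_b+z)^{-1}$ and $z(L_b-z^2)^{-1}P_d$ are uniformly bounded. For $x\ge x'$, the kernel of $(L_b-z^2)^{-1}$ is $\pm f_+(x)f_-(x')/\mathcal W(k)$. Since $b\notin\cR$, we have $|\mathcal W(k)|\gtrsim\langle k\rangle\gtrsim|z|$. By \eqref{jost}, $|f_+(x)f_-(x')|\lesssim\jx^{1/2}\langle x'\rangle^{1/2}$. Thus $z\varrho_1(L_b-z^2)^{-1}\varrho_2$ is bounded in Hilbert--Schmidt norm, and \eqref{lap} follows.

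By Kato's smoothing theorem \cite{Kato}, \eqref{lap} implies the following bounds for $U(\tau)=e^{-i\tau B_b/\ve}P_c(b)$, with norms in $L^2_\tau L^2_x$:
\begin{equation}\label{kato}
\|\varrho U(\tau)h\|_{L^2L^2}\lesssim\sqrt\ve\,\|h\|,\qquad
\Big\|\frac1\ve\int_{\tau'<\tau}\varrho U(\tau-\tau')\varrho_0G(\tau')\,d\tau'\Big\|_{L^2L^2}\lesssim\|G\|_{L^2L^2}.
\end{equation}

{\bf Step 2.} Let $\cI_0\subset\cI$ be an interval on which $|a_\ve-b|\le\gamma$, with $\gamma$ small. Since $P_c$ is smooth near $b$,
\[
i\ve\partial_\tau Z_c=B_bZ_c+\varrho_0Q\varrho_0Z_c+O_{L^2}(\ve),\qquad\|Q\|\lesssim\gamma,
\]
by Lemma \ref{lem:ops}. Moreover $P_d(b)Z_c=(P_d(b)-P_d(a_\ve))Z_c$ has norm $O(\gamma\|\varrho_0Z_c\|)$, because the eigenfunctions are smooth in $a$ with values in the Schwartz space. We apply Duhamel's formula and \eqref{kato}, using Minkowski's inequality for the $O(\ve)$ term. This gives
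\[
\|\varrho Z_c\|_{L^2(\cI_0;L^2)}\le C_b\big(\sqrt\ve+\gamma\|\varrho_0Z_c\|_{L^2(\cI_0;L^2)}\big).
\]
If $C_b\gamma\le\frac12$, we get \eqref{loc} on $\cI_0$, first for $\varrho=\varrho_0$ and then for any weight. By compactness of $\bar a(\cI)$ and \eqref{speed}, a bounded number of such intervals covers $\cI$.
\end{proof}

\section{The adiabatic regime}\label{sec:adiab}

For $j\le n(a_\ve)$ put
\[
\alpha_j=\ip w{Y_j},\qquad\beta_j=\ip v{Y_j},\qquad\xi_j=\beta_j-i\omega_j\alpha_j,\qquad e_j=\tfrac12|\xi_j|^2=\omega_jJ_j^\ve .
\]
Since $r=D_aw+O_{L^2}(\ve)$, we have
\begin{equation}\label{xiZ}
\xi_j=\ip Z{X_j}+O(\ve).
\end{equation}
On a compact interval where $j\le n(\bar a)$, system \eqref{wv} gives
\[
\ve\alpha_j'=\beta_j+\ve a'\ip w{\partial_aY_j},\qquad
\ve\beta_j'=-\omega_j^2\alpha_j+\ve a'\ip v{\partial_aY_j}-\frac\ve2\ip{F_2w^2}{Y_j}+O(\ve^2).
\]
Hence
\begin{equation}\label{xi}
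\ve\xi_j'=-i\omega_j\xi_j+O(\ve)
\end{equation}
and
\begin{equation}\label{ej}
e_j'=a'\omega_j\omega_j'\alpha_j^2+a'\big(\omega_j^2\alpha_j\ip w{\partial_aY_j}+\beta_j\ip v{\partial_aY_j}\big)-\frac{\beta_j}2\ip{F_2w^2}{Y_j}+O(\ve).
\end{equation}
In particular, $J_j^\ve$ is Lipschitz on such an interval, uniformly in $\ve$, even if the interval contains times at which $\bar a\in\cR$.

\begin{proposition}\label{prop:adiab}
After extraction of a subsequence, the following holds on each component of $\{\tau\in[0,T]:\bar a(\tau)\notin\cR\}$. The actions $J_j^\ve$, $j\le n(\bar a)$, converge locally uniformly to constants $\bar J_j$, and
\begin{equation}\label{limitode}
M(\bar a)\bar a''+\frac12M'(\bar a)\bar a'^2=-\sum_{j\le n(\bar a)}\bar J_j\,\omega_j'(\bar a).
\end{equation}
\end{proposition}

\begin{proof}
Fix a compact interval $\cI$ in one component. Write $h_1\simeq h_2$ if the integral of $h_1-h_2$ over any subinterval of $\cI$ is $O(\sqrt\ve)$.

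{\bf Step 1: removal of the radiation.} Decompose
\[
w=\sum_k\alpha_kY_k+w_c,\qquad v=\frac pM\Lambda_a+\sum_k\beta_kY_k+v_c .
\]
Since $T_av=\Re Z$ and $T_aw=-B_a^{-1}\Im Z+O_{L^2}(\ve)$, we have
\[
v_c=T_a^*\Re Z_c,\qquad w_c=-T_a^*B_a^{-1}\Im Z_c+O_{L^2}(\ve).
\]
Lemmas \ref{lem:ops} and \ref{lem:loc} give $\int_\cI(\|\varrho_0w_c\|+\|\varrho_0v_c\|)\,d\tau\lesssim\sqrt\ve$. In \eqref{ap} and \eqref{ej}, the functions $w$ and $v$ are always integrated against a rapidly decaying function, and $w$ is bounded. Up to $\simeq$, we may therefore discard $w_c$ and $v_c$, and replace $a'$ by $p/M$. Then $p'$ and $(J_j^\ve)'$ become polynomials of degree at most three in the $\xi_k$ and $\bar\xi_k$. Their coefficients are smooth functions of $(a_\ve,p)$, and so are uniformly Lipschitz in $\tau$.

{\bf Step 2: averaging.} By \eqref{xi}, a monomial $\mathfrak m$ of degree one, two or three satisfies $\ve\mathfrak m'=-i\varpi\mathfrak m+O(\ve)$, where $\varpi$ is the corresponding signed sum of frequencies. The frequencies are positive and distinct, and $\bar a\notin\cR$ on $\cI$. So $\varpi$ is bounded away from zero unless $\mathfrak m=|\xi_k|^2$. An integration by parts shows that all other nonconstant monomials contribute $O(\ve)$ to the integrals. Thus we may replace $\alpha_k^2$ by $e_k/\omega_k^2$ and $\beta_k^2$ by $e_k$, and drop the linear terms, the cubic terms and the products of different modes.

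In \eqref{ej}, the diagonal terms of the bracket vanish because $\ip{Y_j}{\partial_aY_j}=0$. The first term becomes $a'\omega_j'e_j/\omega_j$. Therefore
\[
(J_j^\ve)'=\frac{e_j'}{\omega_j}-\frac{a'\omega_j'e_j}{\omega_j^2}\simeq0 .
\]
In \eqref{ap} we use $\ip{\Lambda_a}{\partial_a\Lambda_a}=M'/2$ and \eqref{coer}, and obtain
\[
p'\simeq\frac{M'}{2M^2}\,p^2-\sum_kJ_k^\ve\,\omega_k' .
\]
The actions are bounded and there are countably many components. A diagonal extraction and the limit $\ve\to0$ complete the proof.
\end{proof}

\section{Crossing the threshold}\label{sec:cross}

\subsection{The parabolic scale}
The next two results concern any family $Z=Z_\ve\in C([0,T];L^2)$ with the following properties.
\begin{enumerate}
\item[(R1)] $Z$ satisfies \eqref{Z} with $a=a_\ve(\tau)\in K$ and $|a_\ve'|\lesssim1$, and $f$ satisfies \eqref{fext}.
\item[(R2)] $Z(0)$ converges in $L^2$.
\item[(R3)] $a_\ve\to\bar a$ uniformly, and $\bar a(\tau)\in\cR$ for only finitely many $\tau\in[0,T]$.
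\end{enumerate}
Let $S_\ve$ be the unitary map $(S_\ve h)(y)=\ve^{-1/4}h(y/\sqrt\ve)$, let $\hat k=-i\partial_y$, and put $u_\ve=e^{im\tau/\ve}S_\ve Z$. Then
\begin{equation}\label{u}
i\partial_\tau u_\ve=h_\ve(\hat k)u_\ve+\mathcal F_\ve,\qquad h_\ve(k)=\frac{\sqrt{m^2+\ve k^2}-m}\ve,
\end{equation}
where $\mathcal F_\ve=e^{im\tau/\ve}S_\ve\big(\ve^{-1}(B_a-\Omega)Z+f\big)$. Since $B_a-\Omega$ is localized, (R1) and (R2) imply that for every $\delta>0$,
\begin{equation}\label{small}
\|u_\ve(0)\|_{L^2(|y|\ge\delta)}+\int_0^T\|\mathcal F_\ve\|_{L^2(|y|\ge\delta)}\,d\tau\to0 .
\end{equation}

\begin{lemma}\label{lem:weak}
Under {\rm(R1)--(R3)}, $u_\ve(\tau)\rightharpoonup0$ in $L^2$ for every $\tau\in[0,T]$.
\end{lemma}

\begin{proof}
{\bf Step 1: the limit equation.} If $\varphi\in C_c^\infty(\R\setminus\{0\})$, then $h_\ve(\hat k)\varphi\to-\varphi''/(2m)$ in $L^2$. By \eqref{u} and \eqref{small}, the increments of $\ip{u_\ve(\tau)}\varphi$ are $O(|\tau-\tau'|)+o(1)$. Such functions $\varphi$ are dense in $L^2$. So any subsequence has a further subsequence along which $u_\ve(\tau)\rightharpoonup u(\tau)$ for all $\tau$. The limit $u$ is bounded and weakly continuous in $L^2$, $u(0)=0$, and
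\begin{equation}\label{weakeq}
i\frac d{d\tau}\ip u\varphi=-\frac1{2m}\ip u{\varphi''}
\end{equation}
for all these $\varphi$. We must show that $u=0$.

{\bf Step 2: the boundary condition.} It is known that a rescaled nonresonant potential acts as a Dirichlet condition \cite{GH}. We prove the time-dependent version that we need. Let $\cI$ be a compact interval on which $\bar a\notin\cR$. For $a\notin\cR$, a multiple $\theta_a$ of $f_-(\cdot,0)$ satisfies
\[
(L_a-m^2)\theta_a=0,\qquad\theta_a'\to\mathbf 1_{x>0}\quad\text{as }|x|\to\infty .
\]
Moreover $\theta_a-\max(x,0)$ and $\partial_a\theta_a$ are bounded in $x$, locally uniformly in $a$. Take a real even $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and set
\[
G(\tau,x)=\ve^{3/4}\chi(\sqrt\ve x)\,\theta_{a_\ve(\tau)}(x),\qquad\varphi_1=y\chi\,\mathbf 1_{y>0},\qquad\varphi_2=(y\chi)''\mathbf 1_{y>0}.
\]
Note that $\varphi_2\in C_c^\infty(0,\infty)$. Uniformly on $\cI$, we have in $L^2$
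\[
S_\ve G\to\varphi_1,\qquad\partial_\tau G\to0,\qquad\ve^{-1}S_\ve(L_a-m^2)G\to-\varphi_2 .
\]
For the last limit, the left side equals $-2\chi'(y)\theta_a'(y/\sqrt\ve)-\chi''(y)\sqrt\ve\,\theta_a(y/\sqrt\ve)$.

Next, $S_\ve(B_a-m)S_\ve^{-1}\varphi_2\to0$, because $B_a-\Omega$ is localized. Hence $S_\ve(B_a+m)^{-1}S_\ve^{-1}\varphi_2\to\varphi_2/(2m)$. Since $B_a-m=(B_a+m)^{-1}(L_a-m^2)$, we conclude that
\[
\ve^{-1}S_\ve(B_a-m)G\to-\varphi_2/(2m).
\]
Finally $\|S_\ve G\|_{L^2(|y|\le\delta)}\lesssim\delta^{3/2}+\sqrt\ve$. Together with \eqref{fext} and $\|f\|\lesssim1$, this gives $\int_\cI|\ip fG|\,d\tau\to0$. We can now pass to the limit in
\[
i\frac d{d\tau}\ip{u_\ve}{S_\ve G}=\ip{u_\ve}{\ve^{-1}S_\ve(B_a-m)G}+e^{im\tau/\ve}\ip fG+i\ip{u_\ve}{S_\ve\partial_\tau G},
\]
and we obtain $i\frac d{d\tau}\ip u{\varphi_1}=-\frac1{2m}\ip u{\varphi_2}$ on $\cI$.

{\bf Step 3: conclusion.} If $\varphi\in C_c^\infty(\R)$ is odd, then $\varphi-\varphi'(0)y\chi$, restricted to $y>0$, lies in the $H^2$ closure of $C_c^\infty(0,\infty)$. By Steps 1 and 2, the odd extension of $u|_{y>0}$ satisfies \eqref{weakeq} on $\cI$ for every $\varphi\in C_c^\infty(\R)$. It is therefore a free Schr\"odinger wave on each interval where $\bar a\notin\cR$. By (R3) and weak continuity, it is a free wave on all of $[0,T]$. Since $u(0)=0$, it vanishes. The half-line $y<0$ is treated in the same way.
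\end{proof}

\subsection{The radiation is outgoing}
Fix $\delta>0$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ for $y\le\delta/2$ and $\zeta=1$ for $y\ge\delta$. We choose it so that $\varsigma:=\sqrt{2\zeta\zeta'}$ is smooth, as is the case for the usual cutoff built from $e^{-1/s}$. Put $\zeta_\pm(y)=\zeta(\pm y)$. Let $\eta:\R\to[0,1]$ be smooth, with $\eta=1$ for $k\le1$ and $\eta=0$ for $k\ge2$.

\begin{proposition}\label{prop:out}
Under {\rm(R1)--(R3)}, for every $\tau\in[0,T]$,
\[
\|\eta(\pm\hat k)\,\zeta_\pm u_\ve(\tau)\|\to0 .
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to treat the upper sign. Let $\mathcal A=\zeta\,\eta(\hat k)^2\zeta$. By \eqref{u},
\begin{equation}\label{dA}
\frac d{d\tau}\ip{\mathcal Au_\ve}{u_\ve}\le\ip{i[h_\ve(\hat k),\mathcal A]u_\ve}{u_\ve}+2\|\zeta\mathcal F_\ve\|\,\|u_\ve\| .
\end{equation}
For fixed $\ve$ the commutator is a bounded operator, so \eqref{dA} holds for $L^2$ solutions.

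We use the Weyl calculus for the metric $\langle y\rangle^{-2}dy^2+\langle k\rangle^{-2}dk^2$; see \cite[\S\S18.5--18.6]{Hor}. Let $S^{\mu,\lambda}$ be the class of symbols such that $|\partial_y^i\partial_k^js|\lesssim\langle y\rangle^{\lambda-i}\langle k\rangle^{\mu-j}$. In this calculus, $\Op(s)^2-\Op(s^2)$ gains two orders in both variables. The difference between $i[\Op(s_1),\Op(s_2)]$ and the quantized Poisson bracket gains three orders with respect to $s_1s_2$.

The symbols $h_\ve$, $0<\ve\le1$, are bounded in $S^{2,0}$. The symbol of $\mathcal A$ is $\zeta^2\eta^2$ modulo $S^{-2,-2}$, since the first order terms cancel by symmetry. Hence the symbol of $i[h_\ve(\hat k),\mathcal A]$ is
\[
\varsigma(y)^2\,h_\ve'(k)\,\eta(k)^2\qquad\text{modulo a bounded subset of }S^{-1,-1}.
\]
Now $h_\ve'(k)=k(m^2+\ve k^2)^{-1/2}$ is negative for $k<0$. Let $c_\ve(k)=\chi_1(k)|h_\ve'(k)|^{1/2}$, where $\chi_1$ is smooth, equal to $1$ for $k\le-2$ and to $0$ for $k\ge-1$. Then $c_\ve$ is bounded in $S^{1/2,0}$, and $h_\ve'\eta^2+c_\ve^2$ is bounded in $C_c^\infty([-2,2])$. As $\varsigma$ has compact support, we obtain
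\[
i[h_\ve(\hat k),\mathcal A]=-\Op(\varsigma c_\ve)^2+\Op(s_\ve),\qquad s_\ve\text{ bounded in }S^{-1,-1}.
\]
The first term on the right is nonpositive. For the second,
\[
\|\Op(s_\ve)u_\ve\|\lesssim\|\langle y\rangle^{-1}\langle\hat k\rangle^{-1}u_\ve\|.
\]
This tends to zero for every $\tau$ by Lemma \ref{lem:weak}, because $\langle y\rangle^{-1}\langle\hat k\rangle^{-1}$ is compact. Integrating \eqref{dA}, and using \eqref{small} and dominated convergence, we find $\ip{\mathcal Au_\ve(\tau)}{u_\ve(\tau)}\to0$.
\end{proof}

\subsection{An emerging mode captures nothing}
We return to the solution of \eqref{eq} and to the constants $\bar J_j$ of Proposition \ref{prop:adiab}.

\begin{proposition}\label{prop:nocap}
Let $\tau_*\in(0,T)$ be such that $\bar a(\tau_*)\in\cR$, and let $n_*=n(\bar a(\tau_*))$. Assume that, for some $\gamma_0>0$, there are only finitely many $\tau\le\tau_*+\gamma_0$ with $\bar a(\tau)\in\cR$. Suppose that, just before $\tau_*$, every mode of index $j>n_*$ is absent or has $\bar J_j=0$. Then the same is true just after $\tau_*$.
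\end{proposition}

\begin{proof}
Shrink $\gamma_0$ so that $\tau_*$ is the only time in $[\tau_*-\gamma_0,\tau_*+\gamma_0]\subset[0,T]$ at which $\bar a\in\cR$, and so that $n(\bar a)\ge n_*$ on this interval. The function $Z$ satisfies (R1)--(R3) on $[0,\tau_*+\gamma_0]$. Let $j>n_*$ be a mode that is present just after $\tau_*$, and let $0<\gamma<\gamma_0$. Below, $C$ does not depend on $\gamma$.

{\bf Step 1: the backward solution.} Let $\tau_+=\tau_*+\gamma$, and let $\Psi$ solve the linear problem
\[
i\ve\partial_\tau\Psi=B_{a_\ve(\tau)}\Psi\quad\text{on }[\tau_*-\gamma,\tau_+],\qquad\Psi(\tau_+)=X_j(a_\ve(\tau_+)).
\]
Then $\|\Psi\|=1$, and $|\frac d{d\tau}\ip Z\Psi|\le\|f\|\le C$. For $k\le n_*$ the eigenfunction $X_k$ is smooth near $\bar a(\tau_*)$. So $|\ip\Psi{X_k}|$ is Lipschitz with constant $C$, and it vanishes at $\tau_+$. On $\cI=[\tau_*-\gamma,\tau_*-\gamma/2]$ we thus have $|\ip\Psi{X_k}|\le C\gamma$ for $k\le n_*$. For the modes $k>n_*$ present on $\cI$, the hypothesis and \eqref{xiZ} give $\ip Z{X_k}\to0$. Consequently, uniformly for $\tau\in\cI$,
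\begin{equation}\label{cap}
|\xi_j(\tau_+)|\le|\ip{Z_c(\tau)}{\Psi(\tau)}|+C\gamma+o(1).
\end{equation}

{\bf Step 2: the exterior region.} Let $\psi_\ve=e^{im\tau/\ve}S_\ve\Psi$. Since $B_a$ is real, the function $\overline{\Psi(\tau_+-\tau)}$ satisfies (R1)--(R3) on $[0,2\gamma]$, with $f=0$ and the reversed path. We apply Proposition \ref{prop:out} to it and to $Z$. Complex conjugation changes $\hat k$ into $-\hat k$, so for $\tau\in\cI$,
\[
\eta(\pm\hat k)\zeta_\pm u_\ve\to0,\qquad\eta(\mp\hat k)\zeta_\pm\psi_\ve\to0\qquad\text{in }L^2 .
\]
Because $1=\eta(k)+(1-\eta(k))\eta(-k)$, it follows that $\ip{\zeta_\pm u_\ve}{\zeta_\pm\psi_\ve}\to0$. On $\cI$ the eigenfunctions decay uniformly in $\ve$, so $\zeta_\pm S_\ve P_dZ\to0$. Therefore
\[
\ip{(\zeta_+^2+\zeta_-^2)S_\ve Z_c}{S_\ve\Psi}\to0\qquad\text{for every }\tau\in\cI .
\]

{\bf Step 3: the interior region.} The function $1-\zeta_+^2-\zeta_-^2$ takes values in $[0,1]$ and is supported in $|y|\le\delta$. Lemma \ref{lem:loc}, with $\varrho=R^{-1}\mathbf 1_{|x|\le R}$ and $R=\delta/\sqrt\ve$, gives
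\[
\int_\cI\|S_\ve Z_c\|_{L^2(|y|\le\delta)}^2\,d\tau\le C_\cI\,\ve R^2=C_\cI\,\delta^2 .
\]
We average \eqref{cap} over $\cI$, let $\ve\to0$, and then let $\delta\to0$. We obtain
\[
2\omega_j(\bar a(\tau_+))\,\bar J_j\le C^2\gamma^2 .
\]
The constant $\bar J_j$ does not depend on $\gamma$, and $\omega_j$ is bounded below. Hence $\bar J_j=0$.
\end{proof}

\section{End of proof of the Main Theorems}\label{sec:end}

\subsection{Proof of Theorem \ref{MT}}
Choose $K$ with $a([0,T])$ in its interior. Let $T'\le T$ be such that $a_\ve([0,T'])\subset K$ for all small $\ve$. We prove (2) and (3) on $[0,T']$. By \eqref{speed}, $T'$ can then be increased by a fixed amount, and we reach $T'=T$ in finitely many steps. Item (1) follows from Section \ref{sec:mod}.

It suffices to show that any limit $(\bar a,\bar J_j)$ given by \eqref{limit} and Proposition \ref{prop:adiab} equals $(a,I_j(\cdot))$. By (A1), the trajectory $a$ meets $\cR$ at finitely many times. Before the first of them the claim follows from the initial conditions and uniqueness for \eqref{limitode}.

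Suppose that the claim holds before such a time $\tau_*<T'$. Then $\bar a$ and $a$ have the same position and the same nonzero velocity at $\tau_*$. By (A1), $\bar a\notin\cR$ just after $\tau_*$. Let $n_*=n(a(\tau_*))$.

For $j\le n_*$, the constant $\bar J_j$ does not jump at $\tau_*$, by the Lipschitz bound that follows \eqref{ej}. Neither does $I_j(\cdot)$.

For $j>n_*$ we have $\tau_j\le\tau_*$, so $I_j(\tau)=0$ for $\tau>\tau_*$. If one of these modes has positive action just before $\tau_*$, then by (A2) no mode of index above $n_*$ is present just after $\tau_*$. Otherwise Proposition \ref{prop:nocap} applies, and those that are present have $\bar J_j=0$.

In both cases $\bar a$ and $a$ solve the same equation after $\tau_*$. This equation involves only the modes $j\le n_*$, so it is smooth near $a(\tau_*)$. Hence $\bar a=a$ up to the next time at which $a\in\cR$, and the claim follows by induction. The convergence in (3) is locally uniform by the same Lipschitz bound. \qed

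\subsection{The $\phi^4$ model}
For \eqref{phi4}, equation \eqref{bps} is the Riccati equation $\Phi'=\Phi^2-1-\sigma$. Assume $\sigma\ge0$. For $a\in\R$, let $\psi_a$ solve
\[
\psi''=(1+\sigma)\psi,\qquad\psi(a)=1,\quad\psi'(a)=0 .
\]
Then $\psi_a\ge\cosh(x-a)$, and $\Phi_a=-\psi_a'/\psi_a$ is the kink that vanishes at $a$. Since $V_a=-2\Phi_a$,
\begin{equation}\label{q}
\Lambda_a=(1+\sigma(a))\,\psi_a^{-2},\qquad q_a=2\big(\Phi_a^2-1+\sigma\big).
\end{equation}

\begin{lemma}\label{lem:phi4}
Let $\sigma\ge0$ be a nonzero Schwartz function.
\begin{enumerate}
\item We have $n(a)\le1$. As $|a|\to\infty$, $\omega(a)\to\sqrt3$ and $M(a)\to\frac43$.
\item The set $\cR$ is finite and disjoint from $\cB$.
\item If $\sigma\ge1$ on $[a-1,a+1]$, then $a\notin\cB$.
\item If $a_*\in\partial\cB$, then $2-\omega(a)\lesssim(a-a_*)^2$ near $a_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ge0$, the functions $U_\pm(s)=\mp\Phi_a(a\pm s)$ satisfy
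\begin{equation}\label{ric}
U_\pm'=1-U_\pm^2+\sigma(a\pm s),\qquad U_\pm(0)=0 .
\end{equation}
By comparison, $\tanh s\le U_\pm(s)\le(1+\|\sigma\|_{L^\infty})^{1/2}$. Hence
\begin{equation}\label{comp}
q_a+2\sech^2(x-a)\ge2\sigma\ge0 .
\end{equation}

(1) The only eigenvalue of $-\partial_x^2-2\sech^2x$ is $-1$. By \eqref{comp} and the min--max principle, $n(a)\le1$ and $\omega^2\ge3$. As $|a|\to\infty$, we have $\psi_a(a+\cdot)\to\cosh$ and $q_a(a+\cdot)\to-2\sech^2$ locally uniformly, with $q_a$ bounded. The test function $\sech(x-a)$ gives $\omega^2\to3$. By \eqref{q} and dominated convergence, $M\to\int\sech^4=\frac43$.

(2) With only one mode, $\cR$ consists of threshold resonances. Let $\theta\ne0$ be bounded with $\theta''=q_a\theta$. It has nonzero limits at $\pm\infty$, and so finitely many zeros. Suppose that its largest zero $x_0$ satisfies $x_0\ge a$, and that $\theta>0$ on $(x_0,\infty)$. Integrating the derivative of the Wronskian of $\theta$ and $\tanh(x-a)$, we get
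\[
-\theta'(x_0)\tanh(x_0-a)=\int_{x_0}^\infty\big(q_a+2\sech^2(x-a)\big)\,\theta\,\tanh(x-a)\,dx .
\]
The left side is nonpositive and the integrand is nonnegative. So $x_0=a$, and $\sigma=0$ on $(a,\infty)$ by \eqref{comp}. Symmetrically, if the smallest zero is at most $a$, then it equals $a$ and $\sigma=0$ on $(-\infty,a)$. If $\theta$ has a zero, one of these cases occurs and implies the other, which contradicts $\sigma\not\equiv0$. Thus $\theta$ has no zero, so $L_a\ge4$ and $a\notin\cB$.

For finiteness, let $\psi_\pm$ be the positive solutions of $\psi''=(1+\sigma)\psi$ with $\psi_\pm\sim e^{\mp x}$ at $\pm\infty$. Then $\psi_a$ is proportional to $\lambda\psi_++\psi_-$, where $\lambda=-\psi_-'(a)/\psi_+'(a)$ is an increasing bijection from $\R$ onto $(0,\infty)$. By \eqref{q}, $q_a$ is a real-analytic function of $\lambda$ with values in $L^1(\jx^2dx)$. So $\mathcal W(0)$ is real-analytic in $\lambda$. It does not vanish on $\cB$, which contains all large $|a|$. Hence it has finitely many zeros.

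(3) By \eqref{ric}, $U_\pm'\ge1$ as long as $s\le1$ and $U_\pm\le1$. So $U_\pm$ reaches the value $1$ at some $s\le1$, and by comparison it stays at or above $1$ afterwards. At every $x$ we thus have $\sigma\ge1$ or $\Phi_a^2\ge1$. Hence $q_a\ge0$.

(4) Let $a\in\cB$ be close to $a_*$, and let $\kappa=\sqrt{4-\omega^2}$. We have $X_1=c_\pm f_\pm(\cdot,i\kappa)$. The function $f_\pm$ is uniformly bounded for $\pm x\ge0$, and $f_\pm\ge\frac12e^{-\kappa|x|}$ for $\pm x$ larger than a fixed constant. Since $\|X_1\|=1$, we get $c_\pm^2\lesssim\kappa$, and so $\|X_1\|_{L^\infty}^2\lesssim\kappa$. As $L_{a_*}\ge4$,
\[
-\kappa^2=\ip{(L_a-4)X_1}{X_1}\ge\ip{(q_a-q_{a_*})X_1}{X_1}\ge-C|a-a_*|\,\kappa .
\]
Hence $\kappa\lesssim|a-a_*|$.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}
The sufficient condition in the statement follows from Lemma \ref{lem:phi4}(3), and from $2\sqrt2\sech^2(1)>1$. By Lemma \ref{lem:phi4}(1), $M$ is bounded above and below on $\R$. By \eqref{speed}, $a_\ve$ remains in a fixed compact set on any $[0,T]$, so \eqref{decomp} holds. Also $\cR\cap(-\infty,a_*)=\emptyset$. Until it reaches $a_*$, the effective trajectory satisfies
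\begin{equation}\label{cons}
\frac12M(a)a'^2+I\omega(a)=\cE .
\end{equation}

{\bf Reflection.} If $\cE<2I$, then $a_1$ exists and $a_1<a_*$, because $\omega(a_*)=2$. By \eqref{cons}, $a$ increases until it reaches or tends to $a_1$. It never passes $a_1$: it turns back there if $\omega'(a_1)\ne0$, and otherwise $a_1$ is an equilibrium, which is not reached in finite time. The trajectory never meets $\cR$, so Theorem \ref{MT} applies for every $T$.

{\bf Arrest.} If $\cE=2I$, then $I>0$ and $\frac12Ma'^2=I(2-\omega(a))$. The right side is positive for $a<a_*$, and it is $O((a_*-a)^2)$ by Lemma \ref{lem:phi4}(4). So $a$ increases to $a_*$ and does not reach it in finite time. Again Theorem \ref{MT} applies for every $T$.

{\bf Transmission.} Let $\cE>2I$. Fix $T$, and let $(\bar a,\bar J)$ be any limit given by \eqref{limit} and Proposition \ref{prop:adiab}. We put $\bar J=0$ where the mode is absent. On each component of $\{\bar a\notin\cR\}$, the quantity $\frac12M\bar a'^2+\bar J\omega$ is constant. Recall that $\cR$ is finite, that $\omega=2$ on $\cR$, and that $\bar a'$ is continuous. Starting from \eqref{cons}, an induction over the components gives
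\begin{equation}\label{kin}
\frac12M(\bar a)\bar a'^2=\cE-2I+\bar J\,\big(2-\omega(\bar a)\big)\ge\cE-2I\qquad\text{on }[0,T].
\end{equation}
Thus $\bar a'\ge2c$, with $c>0$ independent of $T$ and of the subsequence. It follows that $a_\ve'\ge c$ on $[0,T]$ for $\ve$ small.

Given $b>a^*$, take $T>(b-a_0)/c$. Then $\bar a$ crosses each point of $\cR$ exactly once, and it passes through an interval where the mode is absent. At each later crossing, Proposition \ref{prop:nocap} applies with $n_*=0$ and shows that $\bar J$ remains zero. Hence $\bar J=0$ when $\bar a>a^*$, and \eqref{kin} gives \eqref{exit} along the subsequence. The limits in \eqref{exit} do not depend on the subsequence, so they hold for the whole family. \qed

\end{document}
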